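# A Short Proof of Optimal Offline ORAM with Perfect Security via Oblivious Gathering

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *offline oblivious RAM* (ORAM) conceals a sequence of memory accesses whose locations are available beforehand. Thießen and Vahrenhold showed that an amortized overhead of $O(\log N)$ is possible for $N$ cells, deterministically and with perfect security. They derived this from an oblivious priority queue with the same guarantees. Their proof relies on linear-time oblivious tight compaction, on median-of-medians selection, and on the AKS sorting network.

We prove both results without any of these tools. In our priority queue, each level lends a few cells to the next smaller level and later takes them back, so it is enough to move a sparse set of cells into a smaller array. We do this by peeling an expander whose edges act as cyclic shifts on bit vectors, which lets all peeling rounds run in linear total time. The only result used without proof is the classical eigenvalue bound for the Margulis–Gabber–Galil graph.

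## 1 Introduction

Encrypting the memory of a program does not hide which addresses the program visits. *Oblivious RAM* (ORAM), due to Goldreich and Ostrovsky [10], hides the addresses as well. In the *offline* variant, the addresses are supplied in advance and may be pre-processed, while the values to be written arrive one at a time. Applying a secret permutation to a stream of records is a typical use.

Thießen and Vahrenhold [25] obtained logarithmic overhead for this problem with perfect security, by way of an oblivious priority queue. Their data structure is easy to describe, but its runtime comes from a linear-time oblivious algorithm for *tight compaction*, which permutes an array so that all marked items come first. That algorithm [3] is a substantial construction of its own.

We give a proof that contains everything beyond the existence of a standard expander. It rests on two observations. First, a priority queue needs neither exact ranks nor tightly packed arrays if the cells sent to a smaller level are later returned to where they came from. Second, the loose form of compaction that remains has a direct linear-time algorithm once the expander is chosen to fit the word operations of the machine.

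### 1.1 Oblivious Data Structures

We work on a $w$-bit word RAM with a constant number of private registers. Addition, subtraction, comparison, shifts, and bitwise Boolean operations take unit time, and an address fits in a word. Keys, priorities, and stored values occupy $O(1)$ words. Two priorities can be compared obliviously in constant time. Throughout, $N\ge 2$.

#### 1.1.1 Security Definition

The adversary observes the *probes* of each operation, that is, the address and the type (read or write) of every access outside the registers.

**Definition 1 (Perfect Security).** A data structure of capacity $N$ is *perfectly secure* if any two valid operation sequences of equal length produce identically distributed probe sequences, including the division of the probes among the operations.

In particular, the type of each operation is hidden. All of our algorithms are deterministic, and we call one *oblivious* if its probes depend only on public sizes and on the number of operations so far. This implies Definition 1. As usual, a step that depends on a secret bit, such as a conditional swap, reads and rewrites the same cells for both values of the bit.

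#### 1.1.2 Offline ORAM

We use the formulation of [25].

**Definition 2 (Offline ORAM).** An *offline ORAM* is a perfectly secure data structure for reading and writing an array of $N$ cells that initially hold a default value. Operations arrive online. The $t$-th operation accesses an index $i_t$ and is annotated with the time $\tau_t$ of the next access to $i_t$, where $\tau_t=\infty$ if there is none.

If only the index sequence $I=\langle i_1,\dots,i_n\rangle$ is given, the annotations must be computed obliviously from $I$. Our bounds include this pre-processing.

### 1.2 Previous Work

**Oblivious Priority Queues.** Toft [26] and Mitchell and Zimmerman [18] gave deterministic constructions with amortized time $O(\log^2N)$. Jacob et al. [13] proved an $\Omega(\log N)$ lower bound. Jafargholi et al. [14] and Shi [24] reached logarithmic cost with statistical security, and Thießen and Vahrenhold [25] reached it with perfect security. Recent work addresses external memory [16] and weaker privacy notions [11]. We know of no earlier proof of the deterministic logarithmic bound that avoids tight compaction.

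**Offline ORAMs.** If stored values are treated as indivisible, logarithmic overhead is necessary [10, 6]. The reduction to priority queues is an instance of time-forward processing [7]; versions of it appear in [14, 24, 25].

**Oblivious Compaction.** The deterministic linear-time algorithms [20, 3] build on Pippenger's self-routing superconcentrators [21]; see [4] for an exposition. They start from *loose compaction*, which moves a sparse set of items into a smaller array along the edges of an expander. Finding the routes takes logarithmically many rounds, and hence $O(m\log m)$ time for $m$ items when done obliviously in the obvious way. Asharov et al. [3] remove the logarithm by cutting the array into blocks, treating dense and sparse blocks separately, and packing small instances into words. A further recursive construction, with another use of expanders, turns loose compaction into tight compaction. Dittmer and Ostrovsky [8] obtain smaller constants with a randomized algorithm based on bootstrap percolation.

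### 1.3 Contributions

We reprove the two main theorems of [25] with the same time, space, private memory, and security (Theorems 6 and 7). Table 1 compares the two proofs.

| *task* | *Thießen and Vahrenhold [25]* | *this paper* |
|---|---|---|
| moving elements | tight compaction [3], cited | one peeling process, proved in Section 4 |
| choosing elements | exact selection [5, 15], using tight compaction | an approximate pivot, proved in Appendix A |
| queue layout | up-buffers, down-buffers, and counters | one array per level |
| sorting | AKS network [2], cited | the queue itself |

**Table 1.** Ingredients of the two proofs.

The simplification comes from two places.

- We show that loose compaction and an approximate pivot suffice for an optimal priority queue (Section 2).
- We give a short proof of linear-time loose compaction, in the form of Lemma 4. It uses one graph and one loop, with no recursion and no case distinction on the input size (Section 4).

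Several ideas are borrowed. Serving a batch of operations in a small workspace and then writing the workspace back follows the oblivious Turing machine simulation of Pippenger and Fischer [22]. The peeling is a form of Pippenger's route finding [21], and packing routing bits into words is already used in [20, 3]. Our graph is a zig-zag product in the sense of Reingold et al. [23], and expanders with cyclic symmetry have been studied as group lifts [1]. The pivot algorithm adapts the sampling of Munro and Paterson [19]. To our knowledge, what is new is the reduction in Section 2 and the use of cyclic symmetry to pack the entire routing computation at once.

Our constant factors are enormous, as are those in [25], and we make no attempt to reduce them. We do not treat the external-memory extensions of [25].

## 2 Oblivious Priority Queue from Oblivious Gathering

A priority queue of capacity $N$ holds at most $N$ *elements*, each consisting of a key and a priority. It supports the following operations:

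- **Insert** adds an element.
- **Min** returns the element of smallest priority, or $\bot$ if the queue is empty.
- **DeleteMin** removes the element of smallest priority, if there is one.
- **Idle** does nothing.

We compare elements by priority. Until Section 2.2, the priorities in the queue are assumed to be distinct.

**Oblivious Building Blocks.** Fix the constant $d:=8^{84}$; its value comes from the expander in Section 4. We need two subroutines. The first, proved in Appendix A, finds a value of approximately prescribed rank.

**Lemma 3 (Approximate Pivot).** *Let $m$ and $g\ge4$ be powers of two and let $0<\alpha\le1$. Given $m$ values from a totally ordered set, with repetitions allowed, an oblivious algorithm finds in $O(gm)$ time one of them, $p$, such that at least $\alpha m$ values are $\le p$ and fewer than $(\alpha+6/g)m$ values are $<p$.*

The second, proved in Section 4, matches a sparse set of cells into a smaller array.

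**Lemma 4 (Oblivious Gathering).** *Let $i\ge1$, and let $A$ and $B$ be arrays with $d\cdot8^i$ and $d\cdot8^{i-1}$ cells. There is a fixed list of $O(8^i)$ pairs, each consisting of a cell of $A$ and a cell of $B$, with the following property. Given marks on at most $|A|/1024$ cells of $A$, an oblivious algorithm constructs the list and selects pairwise disjoint pairs from it whose $A$-cells are exactly the marked cells. It takes $O(8^i)$ time.*

The selection $M$ is stored as one secret bit per pair. The procedure **Exchange**$(M)$ runs through the whole list and swaps the contents of the selected pairs. It is oblivious and takes $O(8^i)$ time.

**Comparison with Thießen and Vahrenhold [25].** Both queues consist of geometrically growing levels that are accessed on a fixed schedule. In [25], a rebuild redistributes all elements of the affected levels into buffers that may be completely full, and it uses exact selection to do so. Here, only a small fraction of a level ever moves. It moves to the next smaller level and back along the same pairs, so there is never a need to find room for it on the way back.

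### 2.1 Details of the Construction

Let $L:=\lceil\log_8N\rceil$. Level $i\in\{0,\dots,L\}$ is an array $A_i$ of $d\cdot8^i$ cells. A cell holds an element, the symbol *free*, or the symbol *locked*. Free cells can receive insertions, while locked cells are placeholders that the operations ignore. Initially, all cells of $A_L$ are free and all other cells are locked.

The queue calls Serve$(L)$ from Algorithm 1 over and over. Between operations, the computation is suspended in line 2.

**Algorithm 1.** Serve the next $8^i$ operations using the levels $0,\dots,i$.

```
Serve(i):
 1  if i = 0:
 2      wait for the next operation, perform it on A_0, and return
 3  r ← 8^(i−1)
 4  repeat 8 times:
 5      p ← pivot of the priorities in A_i, where free and locked
            cells count as ∞          (Lemma 3 with α = 1/(8d), g = d)
 6      mark all elements of A_i with priority ≤ p
            and the first r free cells of A_i
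 7      M_i ← pairs matching the marked cells into A_(i−1)    (Lemma 4)
 8      Exchange(M_i)
 9      Serve(i−1)
10      Exchange(M_i)
```

In line 2, Insert overwrites the first free cell of $A_0$, Min reports the smallest element of $A_0$, and DeleteMin makes the cell of that element free. All four operations use the same two scans of $A_0$, one to locate the cell and one to update it conditionally. Line 6 is a scan with a private counter.

Call level $i$ *$r$-ready* if

- $A_i$ has at least $r$ free cells, and
- every element on a level above $i$ is larger than at least $r$ elements of $A_i$.

**Lemma 5 (Invariant).** *Suppose that Serve$(i)$ is called while level $i$ is $8^i$-ready and all cells below level $i$ are locked. Then it performs the next $8^i$ operations correctly. When it returns, the same cells are locked as when it was called, and the levels above $i$ are unchanged.*

*Proof.* We use induction on $i$. If level $0$ is $1$-ready, then $A_0$ has a free cell and contains the minimum of the queue, unless the queue is empty. So the operation is correct, and it changes no locked cell.

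Let $i\ge1$ and $r=8^{i-1}$. Consider an iteration of the loop that starts with level $i$ being $r$-ready and all lower cells locked.

*The marks are sparse.* We have $|A_i|=8dr$. By Lemma 3, fewer than $r+48r$ priorities are smaller than $p$. At most one element has priority $p$. Including the free cells, at most $50r\le|A_i|/1024$ cells are marked, so Lemma 4 applies.

*After line 8, level $i-1$ is $r$-ready.* It has received $r$ free cells and all marked elements. There are two cases for the second condition.

- If $p=\infty$, then every element of $A_i$ was marked. The condition is inherited from level $i$.
- If $p<\infty$, then at least $r$ elements were marked by Lemma 3, and they include the $r$ smallest elements of $A_i$. These $r$ elements are smaller than every unmarked element of $A_i$. Since level $i$ was $r$-ready, they are also smaller than every element above level $i$.

*The borrowed cells return.* By induction, line 9 performs $r$ operations correctly and leaves $A_i$ unchanged. Afterward, the unlocked cells below level $i$ are still exactly the cells of $A_{i-1}$ matched by $M_i$. Line 10 moves their contents into the marked cells of $A_i$, which restores the set of locked cells from the start of the iteration.

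The net effect of the iteration is to apply $r$ operations to the contents of $A_i$. Each of them uses up at most one free cell and removes at most one element, and the higher levels do not change. Hence, if level $i$ was $s$-ready before the iteration, it is $(s-r)$-ready afterward. As it starts out $8r$-ready, it is $r$-ready at the start of each of the eight iterations. ∎

This gives the first main result.

**Theorem 6 (Optimal Oblivious Priority Queue).** *There is a deterministic, perfectly secure priority queue of capacity $N$ that uses $O(N)$ space and $O(1)$ private registers. After $O(N)$ time for initialization, each operation takes amortized time $O(\log N)$.*

*Proof.* Whenever Serve$(L)$ is called, all lower cells are locked and no cell of $A_L$ is. At most $N\le8^L$ of the $d\cdot8^L$ cells of $A_L$ hold elements, and there is no higher level. So level $L$ is $8^L$-ready, and Lemma 5 gives correctness.

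Apart from the recursive call, an iteration on level $i$ takes $O(8^i)$ time and space. The initialization, including the first descent to level $0$, therefore takes $O(8^L)=O(N)$ time, and the total space is $O(N)$. During the first $t$ operations, level $i$ finishes $\lfloor t/8^{i-1}\rfloor$ iterations and starts equally many new ones. This costs $O(t)$ per level and $O(t\log N)$ in total.

The schedule of calls is fixed, the call stack is kept in ordinary memory, and every step is oblivious. Thus the probes of the $t$-th operation depend only on $N$ and $t$. ∎

### 2.2 Non-Distinct Priorities

As in [25], ties can be broken in order of insertion by appending a time-stamp to each priority. The stamps are taken from a counter that starts at $N+1$ and increases with each operation.

To keep the stamps small, we renumber after every $N$ operations. We extract the minimum $N$ times into a scratch array, reinsert the extracted elements in that order with stamps $1,2,\dots$, and reset the counter to $N+1$. An extraction that returned $\bot$ is answered by Idle in place of Insert. This preserves the order of the elements, keeps all stamps at most $2N$, and adds $O(\log N)$ amortized time.

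## 3 Offline ORAM from Oblivious Priority Queues

The reduction sends the value of each cell forward to the time of its next access. The online phase and the computation of the annotations follow [25]. We sort with the queue itself, and we handle long sequences by cutting them into independent pieces.

### 3.1 Online Phase: Processing the Operations

Algorithm 2 uses a priority queue $Q$ whose keys are cell values and whose priorities are times.

**Algorithm 2.** Perform the $t$-th access, with annotation $\tau_t$.

```
Access(op, new, τ_t):
 1  e ← Q.Min()
 2  if e ≠ ⊥ and e has priority t:  val ← key of e;  Q.DeleteMin()
 3  else:                           val ← default;   Q.Idle()
 4  if op = Write:  val ← new
 5  if τ_t < ∞:  Q.Insert(val, τ_t)   else:  Q.Idle()
 6  return val
```

Before access $t$, the queue holds exactly one element for each index that has been accessed before and will be accessed again. Its key is the current value of the cell, and its priority is the time of the next access. These priorities are distinct and at least $t$. So the minimum has priority $t$ precisely if $i_t$ was accessed before, in which case it carries the correct value. Line 5 restores the invariant.

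The capacity needed is at most $N$, and also at most the number of accesses. Every access makes three queue operations of hidden type. With Theorem 6, this realizes Definition 2 with amortized overhead $O(\log N)$ and space $O(N)$.

### 3.2 Offline Phase: Pre-Processing

By inserting and then extracting $s\ge2$ records, Theorem 6 sorts them obliviously in $O(s\log s)$ time. An index sequence of length $s$ is annotated as follows:

1. Sort the pairs $(i_t,t)$ lexicographically.
2. In one scan, set $\tau_t$ to the time in the following pair if that pair has the same index, and to $\infty$ otherwise.
3. Sort the annotated pairs by $t$.

Using a queue of capacity $s$, we can thus annotate and serve $s$ accesses in $O(s\log s)$ time and $O(s)$ space. This settles the case $n\le N$.

For $n>N$, we keep the $N$ values in a plain array and cut $I$ into $\lceil n/N\rceil$ pieces of length at most $N$. Each piece is preceded by writes to the indices $0,\dots,N-1$, which load the plain array, and followed by reads of the same indices, which update it. The plain array is therefore accessed only by scans. Each extended piece is an independent instance of length at most $3N$, so it takes $O(N\log N)$ time. The total is $O(n\log N)$, and the schedule depends only on $N$ and $n$.

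We have proved the second main result.

**Theorem 7 (Optimal Offline ORAM).** *There is a deterministic, perfectly secure offline ORAM of capacity $N$ that serves any number $n$ of accesses with amortized overhead $O(\log N)$, including pre-processing. It uses $O(N+n)$ space and $O(1)$ private registers.*

## 4 Oblivious Gathering

It remains to prove Lemma 4. We identify the cells of $A$ with the arcs of an expander and distribute the cells of $B$ evenly among its vertices. The task is then to assign each marked arc to one of its endpoints without overloading any vertex.

### 4.1 An Expander Made of Cyclic Shifts

The following is the one external result we use.

**Fact 8 (Margulis [17], Gabber and Galil [9]; see [12, Construction 8.1 and Theorem 8.2]).** *For any $k\ge1$, consider the eight permutations of $\mathbb Z_k^2$ that send $(x,y)$ to*
$$(x\pm2y,\;y),\qquad(x\pm(2y+1),\;y),\qquad(x,\;y\pm2x),\qquad(x,\;y\pm(2x+1)).$$
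*The operator that averages a function over these permutations has norm at most $5\sqrt2/8$ on the functions of mean zero, with respect to the Euclidean norm.*

Let $k:=2^i$ and $D:=8^{42}$, so that $d=D^2$. Let $\sigma_1,\dots,\sigma_D$ be all compositions of $42$ of these permutations, listed with multiplicity. Since $(5\sqrt2/8)^6=(25/32)^3<1/2$, averaging over the $\sigma_b$ has norm at most $1/128$ on functions of mean zero.

Our vertex set is $V:=\mathbb Z_k^2\times\mathbb Z_k$, so $|V|=k^3=8^i$. For $v\in\mathbb Z_k^2$, we call $\{v\}\times\mathbb Z_k$ the *row* $v$, and we write $x(v)$ for the first coordinate of $v$. For each of the $d$ *labels* $a=(b,c)\in\{1,\dots,D\}^2$, define
$$\pi_a(v,z):=\bigl(\sigma_c\sigma_bv,\;z+x(\sigma_bv)\bigr).$$
The map $\pi_a$ permutes the rows and shifts each of them cyclically. In particular, it is a permutation of $V$.

The graph has an arc from $u$ to $\pi_a(u)$ for every vertex $u$ and label $a$. There are $d|V|=|A|$ arcs, and each vertex has $2d$ *arc ends*, where a loop contributes two. The graph can be tabulated in $O(k^3)$ time.

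**Lemma 9 (Small Sets Span Few Arcs).** *For every $H\subseteq V$, at most $d\,|H|\bigl(|H|/|V|+1/64\bigr)$ arcs have both endpoints in $H$.*

*Proof.* Define three operators on functions $f\colon V\to\mathbb R$:
$$(Gf)(v,z)=\frac1D\sum_bf(\sigma_bv,z),\qquad(Jf)(v,z)=\frac1{k^2}\sum_{v'}f(v',z),\qquad(Tf)(v,z)=f(v,z+x(v)).$$
Each has norm at most $1$. Applying the bound for the $\sigma_b$ separately for each $z$ gives $\|G-J\|\le1/128$.

By the definition of $\pi_a$, we have $(GTGf)(u)=\frac1d\sum_af(\pi_a(u))$. The function $JTJf$ is constant and equal to the mean of $f$, because $z+x(v)$ is uniform in $\mathbb Z_k$ when $v$ is uniform. Moreover,
$$\|GTG-JTJ\|=\|(G-J)TG+JT(G-J)\|\le1/64.$$
The number of arcs inside $H$ is therefore
$$d\,\langle\mathbf 1_H,GTG\,\mathbf 1_H\rangle\le d\left(\frac{|H|^2}{|V|}+\frac{|H|}{64}\right).\qquad∎$$

### 4.2 Peeling the Marked Arcs

Initially, the marked arcs are *live*. A *round* consists of two steps:

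1. Declare a vertex *heavy* if more than $d/8$ of its arc ends belong to live arcs.
2. Assign every live arc that has a non-heavy endpoint to such an endpoint, preferring its tail. These arcs stop being live.

**Lemma 10 (Peeling).** *If at most $|A|/1024$ arcs are marked, then after $\log_2|A|$ rounds every marked arc is assigned, and no vertex has received more than $d/8$ arcs.*

*Proof.* A vertex receives arcs only in a round in which it is not heavy. It receives at most $d/8$ arcs in that round, and none of its arcs is live afterward. This gives the second claim.

For the first claim, let $E$ be the set of live arcs at the start of a round and let $H$ be the set of heavy vertices. Counting arc ends gives
$$|H|\le\frac{16|E|}{d}\le\frac{|V|}{64}.$$
An arc stays live only if both its endpoints are in $H$. By Lemma 9, the number of such arcs is at most $d|H|/32\le|E|/2$. So each round at least halves the number of live arcs. ∎

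### 4.3 Analysis of the Gathering Algorithm

A round that inspects the arcs one at a time takes linear time, which would cost a logarithmic factor overall. We instead process whole rows at once.

*Proof of Lemma 4.* Identify the cells of $A$ with the arcs, and give each vertex $d/8$ of the $d|V|/8$ cells of $B$. The fixed list pairs each of the $2d$ arc ends of a vertex with each of its $d/8$ cells. It has $O(|V|)$ entries.

Once the assignment of Lemma 10 is known, every vertex selects the pair formed by its $j$-th assigned arc and its $j$-th cell, for each $j$. These pairs are disjoint and cover exactly the marked arcs. A scan of the vertex's constantly many entries with a private counter makes this selection obliviously.

To compute the assignment, we keep the following $k$-bit vectors for each row $v$ and label $a$:

- $\mathit{live}[v,a]$, whose bit $z$ tells whether the arc with label $a$ leaving $(v,z)$ is live;
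- $\mathit{tail}[v,a]$, whose bit $z$ tells whether this arc has been assigned to its tail;
- $\mathit{heavy}[v]$, whose bit $z$ tells whether $(v,z)$ is heavy.

Each vector is packed into $\lceil k/w\rceil$ words. A bitwise operation, or a cyclic shift by a public amount, is oblivious and takes $O(\lceil k/w\rceil)$ time. The vectors $\mathit{live}$ are initialized from the marks, and the vectors $\mathit{tail}$ start at zero.

*Step 1 of a round.* The arcs with label $a$ that leave row $v$ are described by $\mathit{live}[v,a]$. Those that enter row $v$ all come from one row $v'$, so they are described by a cyclic shift of $\mathit{live}[v',a]$. This gives $2d$ vectors whose bits in position $z$ belong to the arc ends of $(v,z)$. Whether more than $d/8$ of $2d$ bits are set is decided by a Boolean circuit of constant size. Evaluating this circuit bitwise on the $2d$ vectors yields $\mathit{heavy}[v]$.

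*Step 2 of a round.* For each $v$ and $a$, let $h$ be the vector whose bit $z$ tells whether $\pi_a(v,z)$ is heavy. It is a cyclic shift of the $\mathit{heavy}$ vector of a single row. We set
$$\mathit{tail}[v,a]\gets\mathit{tail}[v,a]\lor\bigl(\mathit{live}[v,a]\land\lnot\mathit{heavy}[v]\bigr),$$
and then
$$\mathit{live}[v,a]\gets\mathit{live}[v,a]\land\mathit{heavy}[v]\land h.$$

We always run $\log_2|A|=O(i)$ rounds. At the end, a marked arc belongs to its tail if its $\mathit{tail}$ bit is set, and to its head otherwise. All addresses and shift amounts are determined by the graph, so the computation is oblivious.

A round performs $O(k^2)$ vector operations. We have $i\le k$, and $i\le w$ because the cells of $A$ are addressable. All rounds together therefore take time
$$O\bigl(i\cdot k^2\,(1+k/w)\bigr)=O(k^3)=O(8^i).$$
Packing the marks and unpacking the result bit by bit also takes $O(k^3)$ time. ∎

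## 5 Conclusion and Future Work

An optimal deterministic oblivious priority queue, and with it an optimal offline ORAM with perfect security, can be built from an approximate pivot and a single peeling process on an expander. Tight compaction, exact selection, and optimal sorting networks are not needed.

**Future Work.** The constant $d$ results from taking a high power of a weak expander. Better base graphs would reduce it, and it would be interesting to know how small it can be made. Our bounds are amortized, and the queue does not support deleting arbitrary elements. Both questions were raised in [25], and this paper does not resolve them.

## A Oblivious Approximate Pivot

Algorithm 3 repeatedly thins out a copy of the input, in the manner of Munro and Paterson [19]. All sorting is done with the quadratic bubble-sort network.

**Algorithm 3.** Find a value of relative rank close to $\alpha$ in an array $X$ of length $m$.

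```
Pivot(X, α, g):
 1  if m ≤ g:  sort X and return its ⌈αm⌉-th value
 2  cut X into m/g groups of g values and sort each group
 3  X' ← the values at positions 4, 8, …, g of every group
 4  return Pivot(X', α, 2g)
```

*Proof of Lemma 3.*

*Correctness.* We use induction on $m$. In line 1, at least $\lceil\alpha m\rceil$ values are $\le p$, and at most $\lceil\alpha m\rceil-1<\alpha m$ values are $<p$.

Otherwise, fix one of the two conditions "$\le p$" and "$<p$". Let $f$ and $f'$ be the fractions of the values in $X$ and in $X'$ that satisfy it. If $c$ values of a group satisfy the condition, they form a prefix of the sorted group, so $\lfloor c/4\rfloor$ of them are kept. Summing $4\lfloor c/4\rfloor\le c\le4\lfloor c/4\rfloor+3$ over the groups and dividing by $m$ gives
$$f'\le f\le f'+3/g.$$
For "$\le p$", induction gives $f\ge f'\ge\alpha$. For "$<p$", it gives $f<\alpha+6/(2g)+3/g=\alpha+6/g$.

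*Runtime.* A call takes $O(gm)$ time apart from the recursion. The product $gm$ is halved in each recursive call, so the total is $O(gm)$.

*Obliviousness.* The probes depend only on $m$, $g$, and $\alpha$. ∎
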